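# The elliptic $C_2^{(1)}$ face-model operators without the Yang–Baxter equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasegawa, Ikeda and Kikuchi computed two traces of fused Boltzmann weights of the elliptic $C_2^{(1)}$ face model and proved that they are commuting difference operators. We give a short, self-contained proof of their theorem, including the existence of the fused weights. It uses neither the Yang–Baxter equation nor the general inversion relation. The main step is a zero of the fused weights that is forced by linear algebra alone. This zero settles the one hard case of fusion and gives a product formula for the weights from which both traces are built.

## 1. Previous proofs and what is new

The main theorem of Hasegawa, Ikeda and Kikuchi [HIK, Theorem 1] concerns two operators $M_1(u)$ and $M_2(u)$, obtained by fusing the face weights of Jimbo, Miwa and Okado [JMO]. It states (i) that they commute and (ii) that they are given by explicit formulas.

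The proof in [HIK] first establishes the inversion relation and the Yang–Baxter equation (YBE). The last case of the YBE requires a long residue calculation, involving a double pole, four half-period poles and two lemmas from [JMO]. The YBE shows that the fused weights exist, and a trace argument gives (i). Part (ii) comes from tables of fused weights, computed case by case, and a further theta function identity.

The best simplification known to me is Kikuchi's [Ki]. Starting from (ii) and one more identity, he expresses the operators through two commuting difference Lamé operators. He credits van Diejen for the identity and Takemura for suggesting the splitting. The splitting makes (i) immediate and gives a short proof of [HIK, Theorem 2], on level one theta functions. However, it takes both the existence of the fused weights and (ii) from [HIK]. The more general commuting families of [vD, KH, Ko] are constructed by other methods, which do not compute the traces of the face weights.

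The new points here are the following.

1. **Fusion without the YBE (§4).** As in the argument of [JMO] reproduced in [HIK, §3], four evident zeros settle all cases but one. We settle that case with a fifth zero, found by looking at which paths can occur. It needs no theta function calculation.
2. **One product formula in place of the tables.** The same zero gives formula (9). Only three instances of it are needed.
3. **One pole count for the constant term (§5).** It replaces both [HIK, Lemma 2] and [Ki, Lemma 1], and uses no addition formula.

The final step (§6) is Kikuchi's, and we include its proof. No result of the papers above is assumed. We do not reprove the YBE, which is a tool in [HIK] and is not part of the theorem.

## 2. Definitions and statement

### Theta functions

Let $\theta$ be the odd Jacobi theta function of modulus $\tau$, so that
$$\theta(z+1)=-\theta(z),\qquad \theta(z+\tau)=-e^{-\pi i\tau-2\pi iz}\theta(z).$$
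We measure all variables of [HIK] in units of the step $\hbar$. Thus we put
$$[z]=\theta(\hbar z),\qquad \Lambda=\hbar^{-1}(\mathbb Z+\tau\mathbb Z).$$
In [HIK], $\hbar$ is generic. We need only $[1][2]\cdots[6]\ne0$.

An entire function has *type* $(n,\sigma)$ if it has the same multipliers under $\Lambda$ as $[z-a_1]\cdots[z-a_n]$, where $\sum a_i=\sigma$. Functions of a given type form a vector space, and types add under multiplication. We use two classical facts.

- A nonzero function of type $(n,\sigma)$ has exactly $n$ zeros modulo $\Lambda$, and their sum is $\sigma$ modulo $\Lambda$. In particular, a function of type $(1,\sigma)$ is a multiple of $[z-\sigma]$.
- The residues of an elliptic function sum to zero. An elliptic function with at most one simple pole modulo $\Lambda$, and no other poles, is constant.

We normalize residues so that $1/[z]$ has residue $1$ at $0$.

### Paths and face weights

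Let $e_1,e_2$ be the standard basis of $\mathbb C^2$, with the standard bilinear dot product. Put
$$P_1=\{\pm e_1,\pm e_2\},\qquad P_2=\{0,\ \pm e_1\pm e_2\},\qquad \lambda_m=\lambda\cdot m.$$
Throughout, $p,q$ denote perpendicular elements of $P_1$, and we abbreviate
$$x=\lambda_{p+q},\qquad y=\lambda_{p-q}.$$
Thus $2\lambda_p=x+y$ and $2\lambda_q=x-y$. Replacing $q$ by $-q$ interchanges $x$ and $y$.

All identities below are meromorphic in $\lambda$. We may therefore take $\lambda$ *generic*, meaning that $\lambda_m\notin\mathbb Z+\Lambda$ for all nonzero $m\in\mathbb Z^2$.

A *path* is a finite sequence of points whose successive differences, or *steps*, lie in $P_1$. We write a path by its vertices, as $(\lambda,\mu,\nu)$, or by its steps, as $|p,q\rangle$. In the second notation the whole path starts at $\lambda$. Let $\mathcal V$ be the span of the one-step paths, and let $\otimes$ denote concatenation.

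Put $h(\lambda,\lambda+p)=[x+y][x][y]$. The weights of [HIK, §3] for $n=2$, multiplied by $[1][3]$, are the matrix entries of the following operator on two-step paths:
$$
\begin{aligned}
R(u)|p,p\rangle&=[u+1][u+3]\,|p,p\rangle,\\
R(u)|p,q\rangle&=\frac{[u+3]}{[y]}\Big([1][y-u]\,|p,q\rangle+[u][y-1]\,|q,p\rangle\Big),\\
R(u)|p,-p\rangle&=\frac{[1][u+3][2\lambda_p+1-u]}{[2\lambda_p+1]}\,|p,-p\rangle\\
&\quad+\frac{[1][u]}{h(\lambda,\lambda+p)}\sum_{s\in P_1}\frac{[\lambda_{p+s}-2-u]}{[\lambda_{p+s}+1]}\,[2\lambda_s+2]\prod_{\substack{t\in P_1\\ t\perp s}}[\lambda_{s+t}+1]\;|s,-s\rangle .
\end{aligned}\tag{1}
$$

### Fusion

For $\nu-\lambda=m\in P_2$, define
$$
f_{\lambda\nu}=\sum_\mu f(\lambda,\mu,\nu)\,(\lambda,\mu,\nu),\qquad f(\lambda,\mu,\nu)=[\mu\cdot(2\mu-\lambda-\nu)].\tag{2}
$$
The sum runs over all two-step paths from $\lambda$ to $\nu$, and **every coefficient is nonzero**. We write $f_m$ when the starting point is clear. Explicitly,
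$$f_{p+q}=[1+y]\,|p,q\rangle+[1-y]\,|q,p\rangle,\qquad f_0=\sum_{s\in P_1}[2\lambda_s+2]\,|s,-s\rangle.$$
These are the basis vectors used in [HIK, §4]. Let $\mathcal F$ be their span.

With subscripts indicating the steps acted on, put
$$\Phi(u)=R_{23}(u+1)R_{12}(u),\qquad \Psi(u)=\Phi_{123}(u)\,\Phi_{234}(u-1).$$
The fused weights are defined by
$$
\begin{aligned}
\Phi(u)\big((\lambda,\mu)\otimes f_{\mu\nu}\big)&=[1]^2[3]^2\sum_\kappa W_{12}(\lambda,\mu;\kappa,\nu\,|\,u)\;f_{\lambda\kappa}\otimes(\kappa,\nu),\\
\Psi(u)\big(f_{\lambda\mu}\otimes f_{\mu\nu}\big)&=[1]^4[3]^4\sum_\kappa W_{22}(\lambda,\mu;\kappa,\nu\,|\,u)\;f_{\lambda\kappa}\otimes f_{\kappa\nu}.
\end{aligned}\tag{3}
$$
We shall prove that these expansions exist. With $(T_mg)(\lambda)=g(\lambda+m)$, the operators in question are
$$M_d(u)=\sum_{m\in P_d}W_{d2}(\lambda,\lambda+m;\lambda,\lambda+m\,|\,u)\,T_m\qquad(d=1,2).$$

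### The theorem

Define
$$\widetilde M_1=\sum_{p\in P_1}\frac{[x-1][y-1]}{[x][y]}\,T_p,\qquad
\widetilde M_2=\sum_{\substack{p=\pm e_1\\ q=\pm e_2}}\left(\frac{[x-1]}{[x+1]}\,T_{p+q}+C(x,y)\right),$$
where $x,y$ depend on $p,q$ as above and
$$C(x,y)=\frac{[2]}{[6]}\,\frac{[x+y+2][x-y+2]}{[x+y][x-y]}\,\frac{[x-5][x+2]}{[x+1][x]}.$$
Define also
$$F(u)=\frac{[u][u+2]^2[u+4]}{[1]^2[3]^2},\qquad H(u)=\frac{[2][u+6][u-3]}{[6][u][u+3]},$$
$$G(u)=\frac{[u-1][u]^2[u+1][u+2][u+3]^2[u+4]}{[1]^4[3]^4}.$$

Finally, let $Th^W$ be the space of entire functions of $\lambda$ that have type $(2,0)$ in each coordinate and are invariant under permutations and sign changes of the coordinates. This is the space of Weyl-invariant level one theta functions of [HIK].

**Theorem.** *The expansions (3) exist, and the following hold.*

*(i) $M_d(u)M_{d'}(v)=M_{d'}(v)M_d(u)$ for all $u,v\in\mathbb C$ and $d,d'\in\{1,2\}$.*

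*(ii) $M_1(u)=F(u)\widetilde M_1$ and $M_2(u)=G(u)\big(\widetilde M_2-H(u)\big)$.*

*(iii) $\widetilde M_1$ and $\widetilde M_2$ preserve $Th^W$.*

Parts (i) and (ii) are [HIK, Theorem 1], and (iii) is [HIK, Theorem 2]. The product $GH$ is entire, so (ii) makes sense for every $u$.

## 3. Elementary properties of $R$

The properties in this section are known [JMO, HIK]. We verify them directly.

Write $R(\lambda,\mu;\kappa,\nu\,|\,u)$ for the coefficient of $(\lambda,\kappa,\nu)$ in $R(u)(\lambda,\mu,\nu)$. Whenever $\mu-\lambda$ and $\nu-\kappa$ lie in $P_1$, put
$$\delta=\lambda_{\mu-\lambda}-\kappa_{\nu-\kappa}=\tfrac12(\mu\cdot\mu+\kappa\cdot\kappa-\lambda\cdot\lambda-\nu\cdot\nu).\tag{4}$$
For the transitions
$$|p,p\rangle\to|p,p\rangle,\quad |p,q\rangle\to|p,q\rangle,\quad |p,q\rangle\to|q,p\rangle,\quad |p,-p\rangle\to|s,-s\rangle,$$
the values of $\delta$ are $-1$, $y$, $0$ and $\lambda_{p+s}+1$ respectively. Hence, with $A(u,\delta)=[1][u+3][\delta-u]/[\delta]$, formula (1) reads
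$$
\begin{aligned}
R(\lambda,\mu;\kappa,\nu\,|\,u)={}&\mathbf 1_{\mu=\kappa}\,A(u,\delta)+\mathbf 1_{\lambda=\nu}\,\frac{h(\kappa,\nu)}{h(\lambda,\mu)}\,A(-3-u,-\delta)\\
&+\mathbf 1_{\mu\ne\kappa,\ \lambda\ne\nu}\,[u][u+3]\,\frac{[\lambda_{\mu-\kappa}-1]}{[\lambda_{\mu-\kappa}]}.
\end{aligned}\tag{5}
$$

**Lemma 1.**

*(a) Each entry of $R(u)$ has type $(2,\delta-3)$ in $u$, and $R(0)=[1][3]\,\mathrm{id}$.*

*(b) Reversal of paths commutes with $R(u)$ and preserves $\mathcal F$. Moreover,*
$$R(\lambda,\mu;\kappa,\nu\,|\,u)=\frac{h(\kappa,\nu)}{h(\lambda,\mu)}\,R(\kappa,\nu;\lambda,\mu\,|\,{-3-u}).\tag{6}$$

*(c) The image of $R(-1)$ is $\mathcal F$. More precisely, $R(-1)|p,p\rangle=0$, and otherwise $R(-1)(\lambda,\mu,\nu)=k(\lambda,\mu,\nu)f_{\lambda\nu}$, where*
$$k(\lambda,\lambda+p,\lambda+p+q)=\frac{[1][2]}{[y]},\qquad k(\lambda,\lambda+p,\lambda)=\frac{[1]^2[x-1][y-1]}{[x+y][x][y]}.$$

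*(d) $R(1)\mathcal F=0$.*

*Proof.* (a) This is read off from (5).

(b) Formulas (2) and (5) are unchanged when $\lambda$ and $\nu$ are interchanged. For the last term of (5), this holds because the diagonals of a square are perpendicular.

The transformation in (6) interchanges the first two terms of (5). For the third term, take $\mu=\lambda+p$ and $\kappa=\lambda+q$. Then (6) reads
$$\frac{[y-1]}{[y]}=\frac{[x+1][y-1]}{[x][y]}\cdot\frac{[x]}{[x+1]}.$$

(c) Put $u=-1$ in (1). Every coefficient is visibly as claimed, except that of $|p,-p\rangle$ in $R(-1)|p,-p\rangle$. For that coefficient we need
$$[2][x+y][x][y]=[1]\big([x+y-1][x+1][y+1]+[x+y+1][x-1][y-1]\big).$$
Both sides have type $(2,-y)$ in $x$, and they agree at $x=0,1,-1$. So they are equal.

(d) The coefficient of $|p,q\rangle$ in $R(1)f_{p+q}$ is
$$\frac{[1][4]}{[y]}\big([1+y][y-1]+[1-y][y+1]\big)=0,$$
and the same holds with $p$ and $q$ interchanged.

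The coefficient of $|s,-s\rangle$ in $R(1)f_0$ is $[1]^2[2\lambda_s+2]\prod_{t\perp s}[\lambda_{s+t}+1]$ times
$$\frac{[4][2\lambda_s]}{\prod_{t\in P_1}[\lambda_{s+t}+1]}+\sum_{p\in P_1}\frac{[\lambda_{p+s}-3]\,[2\lambda_p+2]}{[\lambda_{p+s}+1]\,h(\lambda,\lambda+p)}.$$
This is the sum of the residues of
$$\frac{[z+\lambda_s-3]\,[2z+2]}{[z+\lambda_s+1]\prod_{t\in P_1}[z-\lambda_t]}.$$
That function is elliptic, since $[2z+2]$ has the same multipliers as $[z+1]^4$. So the sum is zero. $\square$

## 4. Fusion from five zeros

Put $\varphi(u)=[u][u+2][u+4]$.

**Proposition 2.** *$\Phi(u)$ maps $\mathcal V\otimes\mathcal F$ into $\mathcal F\otimes\mathcal V$, and $\Psi(u)$ preserves $\mathcal F\otimes\mathcal F$. Thus the expansions (3) exist.*

*Proof.* Let $v=(\lambda,\mu)\otimes f_{\mu\nu}$ and write
$$\Phi(u)v=\sum_\kappa c_\kappa(u)\otimes(\kappa,\nu).$$
We must show that $c_\kappa(u)\in\mathcal F$. By definition,
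$$c_\kappa(u)=\sum_{\xi,\eta}f(\mu,\eta,\nu)\,R(\lambda,\mu;\xi,\eta\,|\,u)\,R(\xi,\eta;\kappa,\nu\,|\,u+1)\;(\lambda,\xi,\kappa).\tag{7}$$
The quantities (4) for the two factors $R$ add up to the quantity $\delta$ for $(\lambda,\mu;\kappa,\nu)$. By Lemma 1(a), every coordinate of $c_\kappa(u)$ therefore has type $(4,\delta-8)$.

*Step 1: four zeros.* We have $\Phi(0)=[1][3]R_{23}(1)$ and $\Phi(-1)=[1][3]R_{12}(-1)$. Lemma 1(c),(d) gives
$$c_\kappa(0)=0,\qquad c_\kappa(-1)\in\mathcal F.$$
Apply (6) to both factors $R$ in (7). The result is $h(\kappa,\nu)/h(\lambda,\mu)$ times the reversal of the vector (7) for $(\kappa,\nu;\lambda,\mu)$, evaluated at $-4-u$. Hence also
$$c_\kappa(-4)=0,\qquad c_\kappa(-3)\in\mathcal F.$$

Let $\ell$ be a linear form vanishing on $\mathcal F$. Then $\ell(c_\kappa(u))$ has type $(4,\delta-8)$ and vanishes at $0,-1,-3,-4$. These four points sum to $-8$, so $\ell(c_\kappa(u))$ vanishes identically unless $\delta\in\Lambda$.

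If the steps $\mu-\lambda$ and $\nu-\kappa$ differ, then $\delta\notin\Lambda$ by genericity. If both equal $p$, then $\kappa-\lambda=\nu-\mu\in P_2$ and $\delta=-p\cdot(\nu-\mu)$. This is $\pm1$ unless $\nu=\mu$. We conclude that
$$c_\kappa(u)\in\mathcal F\ \text{ for all }u,\quad\text{except possibly when }\kappa=\lambda\text{ and }\nu=\mu.\tag{8}$$

*Step 2: the fifth zero.* We claim that $\Phi(-2)v=0$ whenever $\nu-\lambda\in P_1$.

Write $\nu=\lambda+p$. Since $\Phi(-2)=R_{23}(-1)R_{12}(-2)$, the vector $\Phi(-2)v$ lies in $\mathcal V\otimes\mathcal F$. So
$$\Phi(-2)v=b\,|p\rangle\otimes f_0+\sum_{q\perp p}b_q\,|q\rangle\otimes f_{p-q}$$
for some scalars $b,b_q$.

Apply (8) with $\kappa=\lambda+2p$. Since $2p\notin P_2$, the path $|p,p,-p\rangle$ does not occur in $\Phi(-2)v$. Hence $b=0$.

It follows that $|p,q,-q\rangle$ does not occur. By (8) with $\kappa=\lambda+p+q$, the vector $c_\kappa(-2)$ is a multiple of $f_{p+q}$, so $|q,p,-q\rangle$ does not occur either. Hence $b_q=0$, and the claim is proved.

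In the exceptional case of (8) we have $\nu-\lambda\in P_1$. So $\ell(c_\kappa(u))$ has the five zeros $0,-1,-2,-3,-4$ and vanishes identically. This proves the assertion about $\Phi$.

*Step 3: the operator $\Psi$.* Reversing paths shows that $\Phi'(u)=R_{12}(u+1)R_{23}(u)$ maps $\mathcal F\otimes\mathcal V$ into $\mathcal V\otimes\mathcal F$. Since $R_{12}$ and $R_{34}$ commute,
$$\Psi(u)=\Phi_{123}(u)\,\Phi_{234}(u-1)=\Phi'_{234}(u)\,\Phi'_{123}(u-1).$$
So $\Psi(u)(\mathcal F\otimes\mathcal F)$ lies in both $\mathcal F\otimes\mathcal V\otimes\mathcal V$ and $\mathcal V\otimes\mathcal V\otimes\mathcal F$. Their intersection is $\mathcal F\otimes\mathcal F$. $\square$

The same zeros determine the weights.

**Corollary 3.** *Let $\mu-\lambda,\ \nu-\kappa\in P_1$ and $\kappa-\lambda,\ \nu-\mu\in P_2$. Suppose that $\nu-\lambda,\ \kappa-\mu\in P_1$ and $[\delta-1]\neq0$. Then*
$$W_{12}(\lambda,\mu;\kappa,\nu\,|\,u)=\frac{\varphi(u)}{[1]^2[3]^2}\cdot\frac{[u+2-\delta]}{[1][\delta-1]}\;k(\lambda,\mu,\kappa)\,f(\mu,\kappa,\nu).\tag{9}$$

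*Proof.* The left side has type $(4,\delta-8)$ and vanishes at $0,-2,-4$. So it is a constant multiple of $\varphi(u)[u+2-\delta]$. Since $\Phi(-1)=[1][3]R_{12}(-1)$, its value at $u=-1$ is $k(\lambda,\mu,\kappa)f(\mu,\kappa,\nu)/([1][3])$. This fixes the constant. $\square$

We need (9) for three transitions, whose data are as follows.
$$
\begin{array}{c|c|c|c}
\text{transition}&\delta&k(\lambda,\mu,\kappa)&f(\mu,\kappa,\nu)\\ \hline
|p\rangle\otimes f_0\to f_0\otimes|p\rangle&0&\dfrac{[1]^2[x-1][y-1]}{[x+y][x][y]}&-[x+y]\\[3mm]
|p\rangle\otimes f_0\to f_{p-q}\otimes|q\rangle&y+1&\dfrac{[1][2]}{[x]}&[2-2\lambda_q]\\[3mm]
|q\rangle\otimes f_{p-q}\to f_0\otimes|p\rangle&-y&\dfrac{[1]^2[x-1][y+1]}{[2\lambda_q][x][y]}&-[x]
\end{array}
$$
Without the common factor $\varphi(u)/([1]^2[3]^2)$, the three weights are, in the same order,
$$
\begin{aligned}
\alpha_p(\lambda,u)&=[u+2]\,\frac{[x-1][y-1]}{[x][y]},\\
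\beta_{p,q}(\lambda,u)&=\frac{[2][y-1-u][2\lambda_q-2]}{[x][y]},\\
\gamma_{p,q}(\lambda,u)&=\frac{[1][y+2+u][x-1]}{[y][2\lambda_q]}.
\end{aligned}\tag{10}
$$

## 5. The traces: proof of (ii)

The formula for $\alpha_p$ says exactly that $M_1(u)=F(u)\widetilde M_1$.

For $M_2$ we may take $u$ generic, by continuity. For $m\in P_2$, define $w_m$ by
$$W_{22}(\lambda,\lambda+m;\lambda,\lambda+m\,|\,u)=\frac{\varphi(u)\varphi(u-1)}{[1]^4[3]^4}\,w_m=G(u)\,\frac{w_m}{[u][u+3]}.\tag{11}$$
Choose $p$ with $m-p\in P_1$. Apply $\Phi_{234}(u-1)$ and then $\Phi_{123}(u)$ to $f_m\otimes f_0$, and read off the coefficient of $f_0\otimes|p,m-p\rangle$. The term $|s,m-s\rangle\otimes f_0$ contributes only through $|s\rangle\otimes f_{p-s}\otimes|m-p\rangle$, which requires $s=p$ or $s\perp p$. Therefore
$$
\begin{aligned}
w_m={}&\alpha_p(\lambda,u)\,\alpha_{m-p}(\lambda+p,u-1)\\
&+\sum_{\substack{q\perp p\\ m-q\in P_1}}\frac{f(\lambda,\lambda+q,\lambda+m)}{f(\lambda,\lambda+p,\lambda+m)}\;\gamma_{p,q}(\lambda,u)\,\beta_{m-q,\,m-p}(\lambda+q,u-1).
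\end{aligned}\tag{12}
$$

### The shift terms

Let $m=p+q$. The sum in (12) has one term, and its ratio of $f$'s is $[1-y]/[1+y]$. By (10),
$$\alpha_q(\lambda+p,u-1)=\frac{[u+1][x][y+2]}{[x+1][y+1]},\qquad 
\beta_{p,q}(\lambda+q,u-1)=\frac{[2][y-1-u][2\lambda_q]}{[x+1][y-1]}.$$
Hence
$$w_{p+q}=\frac{[x-1]}{[x+1]}\cdot\frac{[u+1][u+2][y-1][y+2]-[1][2][y-1-u][y+2+u]}{[y][y+1]}.$$
The second fraction has type $(2,-3)$ in $u$ and agrees with $[u][u+3]$ at $u=0,-1,-2$. So it equals $[u][u+3]$. By (11), the coefficient of $T_{p+q}$ in $M_2(u)$ is $G(u)[x-1]/[x+1]$, as required.

### The constant term

From now on take $p=e_1$ and $q=e_2$, so that $x,y$ are coordinates on $\mathbb C^2$. For $m=0$, the ratio of $f$'s in (12) is $[2\lambda_q+2]/[2\lambda_p+2]$. By (10),
$$\alpha_{-p}(\lambda+p,u-1)=\frac{[u+1][x+2][y+2]}{[x+1][y+1]},\qquad
\beta_{-q,-p}(\lambda+q,u-1)=\frac{[2][y-1-u][2\lambda_p+2]}{[x+1][y-1]}.$$
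The term for $-q$ is obtained by interchanging $x$ and $y$. Thus
$$w_0=[u+1][u+2]\,a(x)a(y)+B(x,y)+B(y,x),$$
where
$$a(x)=\frac{[x-1][x+2]}{[x][x+1]},\qquad
B(x,y)=[1][2]\,\frac{[x-y+2]}{[x-y]}\,\frac{[x-1]}{[x+1]}\,\frac{[y-1-u][y+2+u]}{[y-1][y]}.$$

Since $C(x,y)$ is even in $y$, the constant term of $\widetilde M_2$ is
$$S=C(x,y)+C(-x,y)+C(y,x)+C(-y,x).$$
Put
$$N=\frac{w_0}{[u][u+3]},\qquad U=a(x)+a(-x)+a(y)+a(-y).$$
By (11), the first assertion of the next lemma completes the proof of (ii).

**Lemma 4.** *$N=S-H(u)$, and $S=U+K$ for a constant $K$.*

*Proof.* Each of $N,S,U$ is symmetric in $x,y$, and each is elliptic in $x$, term by term. For generic $y$, their poles in $x$ are at most simple and lie among $0,\pm y,\pm1$.

By symmetry there is no pole at $x=y$. The functions $S$ and $U$ are even in $x$, so they have no pole at $x=-y$ or $x=0$. No term of $w_0$ has a pole at $x=-y$. At $x=0$, the first and third terms of $w_0$ have the opposite residues $\mp[2][u+1][u+2]\,a(y)$, and the second term is regular. So only the poles $x=\pm1$ remain.

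At $x=1$, each of $N,S,U$ has just one singular term, namely
$$\frac{B(y,x)}{[u][u+3]},\qquad C(-x,y),\qquad a(-x).$$
Substitution shows that each has residue $-[2]$. The differences $N-S$ and $S-U$ therefore have at most one simple pole, and so are independent of $x$. By symmetry they are also independent of $y$.

It remains to evaluate $N-S$ at one point. Take $(x,y)=(4,-2)$. There
$$a(-2)=C(-4,-2)=C(-2,4)=C(2,4)=0,$$
and
$$\frac{B(4,-2)}{[u][u+3]}=-\frac{[1][8]}{[5][6]}=C(4,-2),\qquad \frac{B(-2,4)}{[u][u+3]}=-H(u).$$
Hence $N-S=-H(u)$. $\square$

## 6. Proof of (i) and (iii)

This section follows [Ki]. Let $D_x$ be the shift $x\mapsto x+1$ with $y$ fixed, and consider the difference Lamé operator
$$L_x=\frac{[x-1]}{[x]}\,D_x+\frac{[x+1]}{[x]}\,D_x^{-1}.$$
Define $L_y$ in the same way. These two operators act on different variables, so they commute. Multiplying out gives
$$L_x^2=\frac{[x-1]}{[x+1]}\,D_x^2+\frac{[x+1]}{[x-1]}\,D_x^{-2}+a(x)+a(-x).$$
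In the coordinates $(x,y)$, the elements of $P_1$ are $(\pm1,\pm1)$, and the nonzero elements of $P_2$ are $(\pm2,0)$ and $(0,\pm2)$. Using $S=U+K$, we obtain
$$\widetilde M_1=L_xL_y,\qquad \widetilde M_2=L_x^2+L_y^2+K.\tag{13}$$
By (ii), every $M_d(u)$ is thus a polynomial in $L_x,L_y$ with constant coefficients. This proves (i).

For (iii), let $\theta_2,\theta_3,\theta_4$ be the even Jacobi theta functions and put $g_j(x)=\theta_j(\hbar x)$. Each $g_j$ has the multipliers of $[x]$ up to signs, has one simple zero modulo $\Lambda$, and satisfies $g_j(0)\ne0$.

The three products $g_j(x)g_j(y)$ therefore lie in $Th^W$. They are linearly independent, because their restrictions to $y=0$ have distinct multipliers. Functions of type $(2,0)$ in one variable form a two-dimensional space, and $Th^W$ lies in its symmetric square. So the three products are a basis of $Th^W$.

The quotient $(L_xg_j)/g_j$ is an even elliptic function. Its poles are at most simple, and can lie only at $0$ and at the zero of $g_j$. Evenness excludes the pole at $0$, so the quotient is constant. By (13), each basis vector $g_j(x)g_j(y)$ is an eigenfunction of both $\widetilde M_1$ and $\widetilde M_2$. This proves (iii) and completes the proof of the theorem. $\square$

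**Remark.** In the arXiv version of [HIK], the table of $W_{12}$ prints the entries corresponding to $\beta$ and $\gamma$ with the opposite sign. The signs in (10) agree with the table of $W_{21}$ there, under reversal of paths. Only products $\beta\gamma$ enter the traces, so the theorem is unaffected.
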